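\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\iprod}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Interacting diffusions with reflection symmetry]{A short analysis of interacting diffusions with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Pal studied Brownian motion with a piecewise constant drift whose potential is the support function of an orbit of a finite irreducible orthogonal group. They showed that it converges to a reversible equilibrium which, for a Coxeter group, is described by iid Exponential random variables. We give a short proof of the whole theorem. Reversibility is read off from the Girsanov density, and convergence and recurrence are deduced from reversibility, with no Dirichlet forms, Lyapunov functions or Harris theory. The Exponential variables come from one classical fact about reflection groups, which we prove in full and which handles all orbits at once.
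\end{abstract}

\maketitle

\section{Introduction}

Two familiar processes illustrate the subject. The first is the bang-bang process
\[
dX_t=-\alpha\,\mathrm{sign}(X_t)\,dt+dW_t,\qquad \alpha>0.
\]
Its equilibrium density is $\alpha e^{-2\alpha\abs{x}}$, so in equilibrium $\alpha\abs{X_t}$ is Exponential with rate two.

The second consists of $n$ Brownian particles on a line, of which the $i$th from the left receives drift $\delta_i$. Write $x[1]\le\dots\le x[n]$ for the ordered coordinates of $x$, and $\bar\delta$ for the mean of the $\delta_i$. Building on Williams's work on reflected Brownian motion \cite{W}, Pal and Pitman proved the following.

\begin{thm}[\cite{PP}]\label{thm:rank}
Suppose that $\alpha_j=\sum_{i\le j}(\delta_i-\bar\delta)$ is positive for $1\le j<n$. Then the joint law of the spacings $X_t[j+1]-X_t[j]$ converges in total variation to that of independent Exponential variables with rates $2\alpha_j$.
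\end{thm}

Chatterjee and Pal \cite{CP} traced the Exponentials in both examples to a symmetry of the drift. A finite group $G$ of orthogonal $n\times n$ matrices is \emph{irreducible} if its only invariant subspaces are $\{0\}$ and $\rr^n$. It is \emph{Coxeter} if it is also generated by reflections. By a \emph{piecewise constant} function we mean any Borel function with finitely many values. Our purpose is to give a simpler proof of their main result, Proposition 2 of \cite{CP}.

\begin{prop}[Chatterjee and Pal]\label{prop:main}
Let $G\ne\{I\}$ be a finite irreducible group of orthogonal matrices. Let $b:\rr^n\to\rr^n$ be piecewise constant, with $b(ax)=b(x)$ for $a>0$ and $b(Ax)=Ab(x)$ for $A\in G$. Let $X$ solve
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dW_t,
\end{equation}
where $W$ is a standard Brownian motion in $\rr^n$. Put $k(x)=-\iprod{x,b(x)}$, and suppose that for some $\lambda\neq0$,
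\begin{equation}\label{kmax}
k(x)=\max_{A\in G}\iprod{A\lambda,x},\qquad x\in\rr^n.
\end{equation}
\begin{enumerate}
\item The process is recurrent: from any starting point, it almost surely visits any given Borel set of positive Lebesgue measure at arbitrarily large times. The probability measure $\mu$ with density proportional to $e^{-2k}$ is reversible, and is the only invariant distribution. For every initial law, the law of $X_t$ tends to $\mu$ in total variation.

\item If $G$ is Coxeter, there are a basis $\eta_1,\dots,\eta_n$ of $\rr^n$ and positive numbers $\alpha_i$, with $\lambda=\sum_i\alpha_i\eta_i$, for which the following holds. For each $x$ there is $A\in G$ with $\iprod{A\eta_i,x}\ge0$ for all $i$. Any such $A$ satisfies $k(x)=\iprod{A\lambda,x}$, and the numbers
\[
Y_i=\alpha_i\iprod{A\eta_i,x},\qquad i=1,\dots,n,
\]
are the same for all such $A$. Under $\mu$, they are iid Exponential with rate two.

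\item If moreover $\lambda$ has trivial stabilizer, the $\eta_i$ can be taken to be members of $\{\lambda-A\lambda:A\in G\}$ that generate the conic hull of this set. The $\alpha_i$ are then the unique, positive, coefficients of $\lambda$ in this basis. For almost every $x$, the equation $k(x)=\iprod{A\lambda,x}$ alone determines $A$.
\end{enumerate}
\end{prop}

We have made two points explicit. The condition $G\ne\{I\}$, tacit in \cite{CP}, excludes only one-dimensional Brownian motion with constant drift, which is transient. Also, when $\lambda$ has a nontrivial stabilizer, several $A$ satisfy $k(x)=\iprod{A\lambda,x}$, and they give different values of $Y$. Part (2) says which to use.

The proof in \cite{CP} obtains reversibility by identifying the generator with that of a Dirichlet form. It obtains recurrence from a Lyapunov estimate, convergence from the theory of Harris processes, and integrability from a polar decomposition. It then quotes the structure theory of root systems, matches two fundamental regions when $\lambda$ is generic, and reaches other $\lambda$ by a limit. For Coxeter groups one could instead follow \cite{PP}, folding the process into a chamber (see Demni and L\'epingle \cite{DL}) and applying \cite{W}; O'Connell and Ortmann \cite{OO} give related product formulas. That route requires the theory of reflected Brownian motion.

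In the proof below, reversibility does all the probabilistic work. It yields convergence through a one-line identity in $L^2(\mu)$, and convergence yields recurrence. On the geometric side, the inclusion \eqref{key} gives the formula $k=Y_1+\dots+Y_n$ for every $\lambda$. Beyond basic analysis and convexity, we use only It\^o calculus, Girsanov's construction of weak solutions, and L\'evy's zero--one law. No result about reflection groups or ergodicity is assumed.

The ingredients are classical, and the contribution is the shorter route through them. Reversing time in the Girsanov density is a known device for smooth potentials; see Royer \cite{R} and Fradon \cite{F}. The convergence statement is a case of Doob's ergodic theorem, and we prove it by an elementary Hilbert space argument that reversibility makes available. Lemma \ref{lem:cone} condenses the textbook arguments of Humphreys \cite[Chapter 1]{H}, and its conclusion is familiar from the work of Eaton and Perlman \cite{EP} on majorization. The averaging in Lemma \ref{lem:k} and the final linear change of variables are taken from \cite{CP}.

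\subsection{Outline of the paper}
Section \ref{sec:diff} treats diffusions with a Lipschitz potential. Subsection \ref{sec:reg} supplies the geometry and completes the proof of Proposition \ref{prop:main}. Subsections \ref{sec:ex} and \ref{sec:irr}, which the proof does not use, revisit some examples from \cite{CP}.

\section{Diffusions with a Lipschitz potential}\label{sec:diff}

In this section $k$ is any Lipschitz function on $\rr^n$ with $e^{-2k}$ integrable, and $b$ is a bounded Borel function equal to $-\nabla k$ almost everywhere. Let $\mu(dx)=ce^{-2k(x)}dx$ be the corresponding probability measure.

We recall Girsanov's construction for bounded Borel drifts \cite[Sections 5.3 and 5.4]{KS}. For every initial law, \eqref{sde} has a weak solution, which is unique in law and Markov. Its law on $C([0,t],\rr^n)$ has density
\begin{equation}\label{girsanov}
Z=\exp\left(\int_0^t\iprod{b(w_s),dw_s}-\frac12\int_0^t\abs{b(w_s)}^2ds\right)
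\end{equation}
with respect to Brownian motion $w$ with the same initial law. Let $P_t$ be the transition semigroup. Since $Z>0$, the measure $P_t(x,\cdot)$ is equivalent to Lebesgue measure, and hence to $\mu$, for all $x$ and $t>0$.

\begin{prop}\label{prop:rev}
If $X_0$ has law $\mu$, then $(X_s)_{s\le t}$ and $(X_{t-s})_{s\le t}$ have the same law for every $t>0$. In particular, $\mu$ is invariant and reversible.
\end{prop}

\begin{proof}
Let $Q$ be the $\sigma$-finite law on $C([0,t],\rr^n)$ of Brownian motion started from Lebesgue measure. Time reversal preserves $Q$, because the Gaussian kernel is symmetric. The law of $X$ has density $ce^{-2k(w_0)}Z$ with respect to $Q$. It therefore suffices to exhibit $e^{-2k(w_0)}Z$ as a $Q$-almost everywhere limit of functions that are unchanged by time reversal.

Let $k_\epsilon$ be the standard mollifications of $k$. Then $k_\epsilon\to k$ pointwise, and $-\nabla k_\epsilon\to b$ boundedly and almost everywhere. Define $Z_\epsilon$ by \eqref{girsanov} with $-\nabla k_\epsilon$ in place of $b$. It\^o's formula for $k_\epsilon(w_t)$ gives
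\[
e^{-2k_\epsilon(w_0)}Z_\epsilon=\exp\left(-k_\epsilon(w_0)-k_\epsilon(w_t)+\frac12\int_0^t\bigl(\Delta k_\epsilon-\abs{\nabla k_\epsilon}^2\bigr)(w_s)\,ds\right),
\]
and the right side is unchanged by time reversal. Now work under the law of Brownian motion started from $\mu$, which has the same null sets as $Q$. Each $w_s$ has a density, so the It\^o isometry and bounded convergence give $\log Z_\epsilon\to\log Z$ in $L^2$. Along a subsequence the convergence holds almost everywhere, as required.
\end{proof}

\begin{prop}\label{prop:conv}
For every initial law, the law of $X_t$ tends to $\mu$ in total variation. Hence $\mu$ is the only invariant distribution. Moreover, $X$ is recurrent in the sense of Proposition \ref{prop:main}.
\end{prop}

\begin{proof}
By Proposition \ref{prop:rev}, $P_t$ is a contraction of $L^1(\mu)$ and a self-adjoint contraction of $L^2(\mu)$. For $f\in L^2(\mu)$, the function $\phi(t)=\norm{P_tf}_2^2$ decreases to a limit. Self-adjointness gives
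\[
\norm{P_sf-P_tf}_2^2=\phi(s)+\phi(t)-2\phi\left(\frac{s+t}2\right)\longrightarrow0\qquad\text{as }s,t\to\infty.
\]
So $P_tf$ converges in $L^2(\mu)$ to some $g$, and $P_1g=g$. Starting from $\mu$, we find
\[
E\bigl(g(X_1)-g(X_0)\bigr)^2=2\int g\,(g-P_1g)\,d\mu=0.
\]
The law of $(X_0,X_1)$ is equivalent to $\mu\otimes\mu$, so $g$ is constant, necessarily equal to $\int f\,d\mu$. Since $L^2(\mu)$ is dense in $L^1(\mu)$, it follows that $P_tf\to\int f\,d\mu$ in $L^1(\mu)$ for all $f\in L^1(\mu)$.

Whatever the initial law, $X_1$ has a density $f$ with respect to $\mu$. By reversibility, $X_{1+t}$ has density $P_tf$, which tends to $1$ in $L^1(\mu)$. This is convergence in total variation.

Finally, let $B$ have positive Lebesgue measure, and let $\Gamma$ be the event that $X_m\in B$ for infinitely many integers $m$. Let $h(x)$ be its probability when $X_0=x$. Then $h(x)=P_mh(x)\to\int h\,d\mu$ for every $x$, so $h$ is constant. By L\'evy's zero--one law, $h(X_m)\to1_\Gamma$ almost surely, so the constant is $0$ or $1$. By Fatou's lemma it is at least $\lim_mP_m(x,B)=\mu(B)>0$.
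\end{proof}

\section{Chambers and Exponential distributions}\label{sec:cones}

\subsection{The regular case: finite orthogonal groups}\label{sec:reg}

We return to the setting of Proposition \ref{prop:main}, and first check that Section \ref{sec:diff} applies.

\begin{lemma}\label{lem:k}
The function $k$ is Lipschitz, $b=-\nabla k$ almost everywhere, and $k(x)\ge\epsilon\abs{x}$ for some $\epsilon>0$. In particular, $e^{-2k}$ is integrable.
\end{lemma}

\begin{proof}
By \eqref{kmax}, $k$ is Lipschitz. Let $F$ be the finite set consisting of the vectors $A\lambda$ and the values of $-b$. For $x$ outside finitely many hyperplanes, distinct members of $F$ have distinct inner products with $x$. At such $x$, just one vector $A\lambda$ attains the maximum in \eqref{kmax}, so $\nabla k(x)=A\lambda$. This vector equals $-b(x)$, since both have inner product $k(x)$ with $x$.

By irreducibility, the orbit of $\lambda$ spans $\rr^n$, and the only vector fixed by $G$ is zero. So for $x\ne0$ the numbers $\iprod{A\lambda,x}$ are not all zero, while their sum is $\iprod{\sum_AA\lambda,x}=0$. Hence $k(x)>0$. Take $\epsilon$ to be the minimum of $k$ on the unit sphere.
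\end{proof}

For a unit vector $r$, let $s_rx=x-2\iprod{r,x}r$ be the reflection along $r$. Call $r$ a \emph{root} if $s_r\in G$. Since $As_rA^{-1}=s_{Ar}$, the group permutes the roots. The next lemma is all that we need about Coxeter groups.

\begin{lemma}\label{lem:cone}
If $G$ is Coxeter, there is a basis of roots $\eta_1,\dots,\eta_n$ with the following property. Let $K$ be their conic hull, and let $C=\{x:\iprod{\eta_i,x}\ge0\text{ for all }i\}$. Then $\lambda\in C$, and
\begin{equation}\label{key}
x-Ax\in K\qquad\text{for all }x\in C\text{ and }A\in G.
\end{equation}
\end{lemma}

\begin{proof}
Choose $u$ orthogonal to no root, and call a root $r$ \emph{positive} if $\iprod{u,r}>0$. Taking $u$ close to $\lambda$ ensures that $\iprod{\lambda,r}\ge0$ for all positive $r$. The positive roots generate a pointed cone $K$. Let $\eta_1,\dots,\eta_m$ be those lying on its extreme rays, and write $s_i=s_{\eta_i}$. The $\eta_i$ generate $K$, and $\lambda\in C$. Extremality means that if two vectors of $K$ add up to a multiple of $\eta_i$, then each is a multiple of $\eta_i$. Applying this to $r+(-s_ir)=2\iprod{\eta_i,r}\eta_i$ shows that
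\begin{equation}\label{flip}
\text{if $r$ is a positive root and $s_ir$ is not, then $r=\eta_i$.}
\end{equation}

\noindent$\bullet$ \emph{The $\eta_i$ form a basis.} For $i\ne j$ we have $\eta_j=s_i\eta_j+2\iprod{\eta_i,\eta_j}\eta_i$, and $s_i\eta_j\in K$ by \eqref{flip}. Extremality of $\eta_j$ forces $\iprod{\eta_i,\eta_j}\le0$. A nontrivial linear relation would express a vector $v$ as a nonnegative combination of each of two disjoint subfamilies of the $\eta_i$, with some coefficient positive. Then $\iprod{v,v}\le0$ and $\iprod{u,v}>0$, which is absurd. The span of the $\eta_i$ is the span of all the roots, which is invariant, so $m=n$.

\smallskip
\noindent$\bullet$ \emph{The $s_i$ generate $G$.} Let $r$ be a positive root other than the $\eta_i$. Since $r\in K$ and $\iprod{r,r}>0$, some $\iprod{\eta_i,r}$ is positive. Then $r'=s_ir$ is positive by \eqref{flip}, $\iprod{u,r'}<\iprod{u,r}$, and $s_r=s_is_{r'}s_i$. By induction on $\iprod{u,r}$, every reflection in $G$ is a product of the $s_i$.

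\smallskip
\noindent$\bullet$ \emph{The inclusion \eqref{key} holds.} Write $A=s_{i_1}\cdots s_{i_l}$ with $l$ as small as possible. Telescoping gives
\[
x-Ax=\sum_{j=1}^l2\iprod{\eta_{i_j},x}\,s_{i_1}\cdots s_{i_{j-1}}\eta_{i_j}.
\]
The coefficients are nonnegative for $x\in C$, so it is enough that each root in the sum be positive. If the $j$th is not, apply $s_{i_{j-1}},\dots,s_{i_1}$ to $\eta_{i_j}$ in turn, and let $s_{i_p}$ be the first to destroy positivity. With $B=s_{i_{p+1}}\cdots s_{i_{j-1}}$, \eqref{flip} gives $B\eta_{i_j}=\eta_{i_p}$. Hence $s_{i_p}=Bs_{i_j}B^{-1}$, that is, $s_{i_p}Bs_{i_j}=B$. This removes two factors from $A$, contradicting the choice of $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Part (1) follows from Lemma \ref{lem:k} and Propositions \ref{prop:rev} and \ref{prop:conv}.

For part (2), take the basis of Lemma \ref{lem:cone} and write $\lambda=\sum_i\alpha_i\eta_i$. Every orbit meets $C$. Indeed, let $y$ be a point of the orbit whose coordinates in this basis have the largest sum; comparing $y$ with $s_iy$ gives $\iprod{\eta_i,y}\ge0$. The orbit meets $C$ only once, because the difference of two such points lies in $K\cap(-K)=\{0\}$ by \eqref{key}. Denote by $x^+$ the point of $C$ in the orbit of $x$. The matrices $A$ allowed in (2) are those with $A^{-1}x=x^+$, so $Y_i=\alpha_i\iprod{\eta_i,x^+}$ is well defined.

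By \eqref{key}, $\iprod{\lambda-B\lambda,x^+}\ge0$ for all $B\in G$. As $k$ is $G$-invariant, we get, for any allowed $A$,
\begin{equation}\label{sum}
k(x)=k(x^+)=\iprod{\lambda,x^+}=\iprod{A\lambda,x}=Y_1+\dots+Y_n.
\end{equation}
The vectors $\omega_i$ of the basis dual to $(\eta_i)$ lie in $C$, so $\alpha_i=\iprod{\lambda,\omega_i}=k(\omega_i)>0$ by Lemma \ref{lem:k}.

The cones $AC$ cover $\rr^n$. Their overlaps are null sets, since $x\in AC\cap BC$ implies $A^{-1}x=B^{-1}x$. On each cone, $x\mapsto Y$ is a linear bijection onto $[0,\infty)^n$. By \eqref{sum}, the conditional density of $Y$ under $\mu$, given any one cone, is therefore proportional to $e^{-2(y_1+\dots+y_n)}$. This proves (2).

For part (3), the vector $\lambda-s_i\lambda=2\iprod{\eta_i,\lambda}\eta_i$ is nonzero, and hence is a positive multiple of $\eta_i$. Replace $\eta_i$ by this multiple and rescale $\alpha_i$ accordingly, which leaves $Y_i$ unchanged. By \eqref{key}, every $\lambda-A\lambda$ is a nonnegative combination of the $\eta_i$. Lastly, the vectors $A\lambda$ are distinct, so for $x$ outside finitely many hyperplanes only one $A$ attains the maximum in \eqref{kmax}.
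\end{proof}

\subsection{Examples}\label{sec:ex}

We indicate how two examples of \cite{CP} fit into this proof.

\medskip
\noindent\textbf{Example 1: Ranks.}
Project the process of Theorem \ref{thm:rank} onto the hyperplane $H=\{x:\sum_ix_i=0\}$, which we identify isometrically with $\rr^{n-1}$. The projection solves \eqref{sde} on $H$, with the Lipschitz potential
\[
k(x)=-\sum_{i=1}^n\delta_i\,x[i]=\sum_{j=1}^{n-1}\alpha_j\bigl(x[j+1]-x[j]\bigr).
\]
The spacings are linear coordinates on each of the $n!$ cones on which the order of the $x_i$ is fixed. If all $\alpha_j>0$, then $e^{-2k}$ is integrable and makes the spacings independent Exponentials with rates $2\alpha_j$. Theorem \ref{thm:rank} thus follows from Proposition \ref{prop:conv}.

\medskip
\noindent\textbf{Example 2: Signs and ranks.}
Let $G$ be the group of signed permutation matrices, and let $0\le\lambda_1\le\dots\le\lambda_n$ with $\lambda_n>0$. Up to scaling, we may take $\eta_1=e_1$ and $\eta_i=e_i-e_{i-1}$ for $i\ge2$. Then $\alpha_i=\lambda_i+\dots+\lambda_n$, and $x^+$ lists the numbers $\abs{x_i}$ in increasing order. With the convention $x_0^+=0$, the differences $x_i^+-x_{i-1}^+$ are independent Exponentials with rates $2\alpha_i$ under $\mu$. Ties and zeros among the $\lambda_i$ need no separate treatment.

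\subsection{An irregular example}\label{sec:irr}

Section \ref{sec:diff} also covers the gravitational model of \cite{CP}. Here the particles have masses $m_i>0$ with sum $M$, and the centered process has potential $k(x)=\sum_{i<j}m_im_j\abs{x_i-x_j}$ on $H$. We repeat their computation in order to correct a parameter.

Fix an ordering of the particles, and let $S_j$ be the total mass of the $j$ leftmost ones. On the corresponding cone, $k(x)=\sum_{j<n}S_j(M-S_j)(x[j+1]-x[j])$. Integrating over the spacings shows that the equilibrium probability of the ordering is proportional to $\prod_{j<n}\bigl(S_j(M-S_j)\bigr)^{-1}$.

Now let $m_1=\alpha$, and let the other masses be $1$. Suppose that particle $1$ has $p$ particles on its left and $q=n-1-p$ on its right. With $(\alpha)_p=\alpha(\alpha+1)\cdots(\alpha+p-1)$, the product equals
\[
\frac{1}{\bigl((\alpha)_{n-1}\bigr)^2}\cdot\frac{(\alpha)_p\,(\alpha)_q}{p!\,q!}.
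\]
Each value of $p$ arises from $(n-1)!$ orderings. So $p$ is distributed as the number of red draws in $n-1$ steps of a P\'olya urn with initial weight $\alpha$ of each of two colors, and $p/n$ converges in law to $\mathrm{Beta}(\alpha,\alpha)$. Proposition 3 of the arXiv version of \cite{CP} has $2\alpha$ in place of $\alpha$. The factor two in $e^{-2k}$, however, only rescales space and cannot affect ranks. As a check, when $\alpha=1$ the rank must be uniform by symmetry.

\end{document}
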